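\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Perfect Reflection of Excitations from a Strongly Segregated Domain Wall in a Bose--Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scattering of collective excitations from the domain wall of a ferromagnetic spin-1 Bose--Einstein condensate when the ratio $\Lambda$ of the interspecies to the intraspecies repulsion is large. Within the Bogoliubov theory, we prove that the Bogoliubov mode is perfectly reflected at a ladder of energies, for any momentum parallel to the wall. Above an energy of order $\sqrt\Lambda$, exactly one such energy lies between neighboring levels of a potential well formed by the wall, and their number is $\sqrt{2\Lambda}-{\rm const}\times\Lambda^{1/4}+O(\ln\Lambda)$. At a fixed energy $E$, measured in units of the chemical potential, the transmission coefficient at normal incidence instead converges to $[1+(1+E^2)^{-1/2}]/2$ as $\Lambda\to\infty$. In the same limit, the perfect reflection of the transverse spin wave extends from zero energy to every fixed energy. The results for the Bogoliubov mode also hold for symmetric immiscible binary condensates.
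\end{abstract}

\maketitle

\section{Introduction}

Spin waves in an easy-axis ferromagnet cross a domain wall without reflection~\cite{Winter}, and the angular momentum that they leave behind can set the wall in motion~\cite{Yan}. Atomic gases offer walls of a different kind, in which the density varies together with the magnetization. Spin domains have been prepared in spin-1 Bose--Einstein condensates~\cite{Stenger}, and the degree of segregation of a binary condensate can be tuned with a Feshbach resonance~\cite{Papp,Tojo}.

Watabe, Kato, and Ohashi~\cite{WKO} studied tunneling through the wall between the $S_z=-1$ and $S_z=+1$ domains of a ferromagnetic spin-1 condensate. They showed that the transverse spin wave is perfectly reflected in the low-energy limit. For the Bogoliubov mode, they solved the equations numerically at one coupling and found two isolated energies of perfect reflection, at which the other hyperfine component is bound to the wall. Their calculation does not determine how many such energies there are in general, or where they lie.

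Since then, the profile of a strongly segregated wall has been established rigorously~\cite{AS}, and its stability and surface modes have been investigated~\cite{Alama,Takeuchi,Yu}. Fano-like transmission dips have been found numerically for a wall imposed by a twisted Zeeman field~\cite{Zhao}. For infinite repulsion, the interface has been treated as a rigid wall~\cite{Alexandrov}, and surface modes have also been studied with a flexible wall~\cite{Pikhitsa}. To our knowledge, neither a proof of perfect reflection at finite energy nor a closed form of the transmission coefficient has been given.

We solve these problems in the regime of strong segregation. Our principal result is that the transmission coefficient of the Bogoliubov mode has a long ladder of exact zeros. We locate them, show that they alternate with the levels of a one-dimensional well, and count them. The result holds at oblique incidence, a case left open in Ref.~\cite{WKO}. The underlying interference is known in molecular physics as complete reflection at a crossing of two potential curves with opposite slopes~\cite{Nakamura,Fujisaki}. We show that it operates in the four-component Bogoliubov equation with the self-consistent wall profile, with errors controlled up to the threshold of the quadrupolar spin mode.

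We also determine the limit of infinite repulsion at fixed energy. The wall then transmits more than half of the flux of the Bogoliubov mode, although no atom can penetrate it, whereas it reflects the transverse spin wave completely.

Section~\ref{SecII} collects the properties of the wall, and Sec.~\ref{SecIII} states and discusses the tunneling properties. The proofs are given in the appendices.

\section{Domain Wall in the Strong Segregation Regime}\label{SecII}

We use the mean-field theory at $T=0$~\cite{Ohmi,Ho}, with spin-independent and spin-dependent couplings $c_0$ and $c_1<0$, and set $c_\pm=c_0\pm c_1$, where $c_+>0$. Densities, energies, and lengths are measured in units of the bulk density $\rho$, the chemical potential $c_+\rho$, and $\hbar/\sqrt{2mc_+\rho}$, respectively. The only parameter is then $\Lambda=c_-/c_+>1$. The numerical example of Ref.~\cite{WKO} corresponds to $\Lambda=7$.

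The wall is $(\Phi_{+1},\Phi_0,\Phi_{-1})=(U,0,V)$, where $V(x)=U(-x)$ and
\begin{align}
U''=WU,\qquad W\equiv U^2+\Lambda V^2-1. \label{GP}
\end{align}
The function $U$ increases from $U(-\infty)=0$ to $U(\infty)=1$. The same equation describes a binary condensate with equal masses and equal intraspecies couplings.

For large $\Lambda$, the two components overlap only in a core of width $\ell\equiv\Lambda^{-1/4}$. We write $y=x/\ell$ and $T(x)=\tanh(x/\sqrt2)$. Below, $C$ denotes positive constants and $\nu$ a sufficiently small fixed rate, all independent of $\Lambda$. Aftalion and Sourdis (Theorems 1.1 and 1.3 of Ref.~\cite{AS}) proved that the monotone wall is unique up to translation and has the following form. For $|x|\le\ell\ln\Lambda$,
\begin{align}
U&=\ell Y(y)+O(\ell^3+|x|^3),\nonumber\\
U'&=Y'(y)+O(\ell^2+x^2). \label{inner}
\end{align}
Here, $Y$ is the positive increasing solution of $Y''(y)=Y(-y)^2Y(y)$ with $Y(-\infty)=0$ and $Y=(y+y_0)/\sqrt2+o(1)$ for $y\to\infty$. This defines a universal constant $y_0>0$. For $x\ge\ell\ln\Lambda$,
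\begin{align}
U=T(x+\ell y_0)+O(\ell^3\ln\Lambda)\,e^{-\nu x}, \label{outer}
\end{align}
and the same estimate holds for the first derivative.

These formulas give
\begin{align}
&C^{-1}\le U'\le C\quad(-\ell\le x\le2),\nonumber\\
&1-U^2+U'\le Ce^{-\nu x}\quad(x\ge0), \label{b1}
\end{align}
and $U(0)\simeq\ell Y(0)$. By monotonicity, $W\ge\ell^{-2}/C$ for $x\le0$. The comparison principle for (\ref{GP}) and the convexity of $U$ in this region then yield
\begin{align}
U+\ell U'\le C\ell e^{-\nu|y|}\quad(x\le0). \label{b2}
\end{align}
The excitations of the two components are coupled through the even function $Q\equiv\Lambda UV$. It satisfies
\begin{align}
Q+\ell|Q'|\le C\ell^{-2}e^{-\nu|y|}, \label{b3}
\end{align}
as well as $Q\ge\ell^{-2}/C$ for $|y|\le1$.

\section{Tunneling of Excitations at Strong Segregation}\label{SecIII}

We first consider a Bogoliubov mode with energy $E$ and wave number $q$ parallel to the wall. Its normal wave number $k$ and the decay rate $\kappa$ of the accompanying damping mode are given by
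\begin{align}
k^2&=\sqrt{1+E^2}-1-q^2,\nonumber\\
\kappa^2&=\sqrt{1+E^2}+1+q^2. \label{kk}
\end{align}
The quadrupolar spin mode cannot propagate when $z\equiv E-q^2<\Lambda-1$, which we assume throughout. The wall is symmetric under $x\to-x$ combined with the exchange of $S_z=\pm1$. Hence, the transmission coefficient is
\begin{align}
\tau=\sin^2(\delta_+-\delta_-), \label{tau}
\end{align}
where $\delta_\pm$ are the phase shifts of the symmetric and antisymmetric standing waves (see Appendix~\ref{AppA}).

An atom that enters the opposite domain feels a potential of height $\Lambda$. The potentials on the two sides form a well, described by
\begin{align}
H_{\rm w}=-\partial_x^2+\Lambda U(|x|)^2-1. \label{Hw}
\end{align}
Let $\lambda_1<\lambda_2<\cdots$ be its levels below $\Lambda-1$. Let $\varphi$ be the solution of $H_{\rm w}\varphi=z\varphi$ on $x\le0$ that decays for $x\to-\infty$. We normalize it and define an angle $\theta$ by
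\begin{align}
\varphi(0)=\sin\theta,\qquad\varphi'(0)=k\cos\theta. \label{theta}
\end{align}
The levels are the points where $\sin2\theta=0$, and $\cos2\theta$ alternates between $\pm1$ at successive levels. We also introduce
\begin{align}
\gamma=\frac1{2k}\int_{-\infty}^\infty Q\,dx,\qquad\epsilon=\frac{\Lambda^{1/4}}{k}.
\end{align}
By (\ref{inner}) and (\ref{b3}), $\gamma/\epsilon$ tends to the positive constant $\frac12\int Y(y)Y(-y)dy$ as $\Lambda\to\infty$.

Our principal result concerns the window
\begin{align}
M\sqrt\Lambda\le z<\Lambda-1, \label{window}
\end{align}
where $M$ is a sufficiently large constant independent of $\Lambda$ and $q$. The following statements hold for every fixed $q$, with errors uniform in $q$.

(i) Throughout the window,
\begin{align}
\delta_+-\delta_-=2\gamma\cos2\theta+O(\epsilon^2), \label{main}
\end{align}
so that $\tau=4\gamma^2[\cos2\theta+O(\epsilon)]^2$.

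(ii) Between any two neighboring levels $\lambda_n$ and $\lambda_{n+1}$ in the window, there is exactly one value of $z$ at which $\tau=0$. At this value, $\cos2\theta=O(\epsilon)$. Each of the two remaining end intervals contains at most one zero.

(iii) The number of zeros in the window is
\begin{align}
N=\sqrt{2\Lambda}-\frac{2y_0}{\pi}\Lambda^{1/4}+O(\ln\Lambda), \label{count}
\end{align}
and the number of those lying below $z$ is
\begin{align}
N(z)=\sqrt{2\Lambda}-\sqrt{2(\Lambda-1-z)}+O(\Lambda^{1/4}). \label{countz}
\end{align}
Statements (i) and (ii) are proved in Appendix~\ref{AppB}, and (iii) in Appendix~\ref{AppC}. The zeros are exact; only their positions are given asymptotically.

Equation (\ref{main}) has a simple interpretation. The incident excitation is almost a free atom with $S_z=-1$. Each passage through the core converts it to $S_z=+1$ with an amplitude of magnitude $\gamma$. It can be converted on the first passage and leave to the right. It can also bounce from the right side of the well, be converted on its way back, and bounce from the left side before leaving. Each bounce contributes a phase $2\theta$, so that $\tau\simeq\gamma^2|1+e^{4i\theta}|^2$. This is the interference of Refs.~\cite{Nakamura,Fujisaki} in the limit of weak conversion.

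At a zero, the $S_z=+1$ component decays on both sides of the wall, as observed in Ref.~\cite{WKO}. The zeros nevertheless avoid the levels of the well. At the levels themselves, $\tau=4\gamma^2[1+O(\epsilon)]$ reaches its upper envelope.

We next fix $E>0$ and take $\Lambda\to\infty$ at normal incidence. In Appendix~\ref{AppD}, we prove that
\begin{align}
\lim_{\Lambda\to\infty}\tau=\frac{\kappa^2}{\kappa^2+k^2}=\frac12\left(1+\frac1{\sqrt{1+E^2}}\right). \label{closed}
\end{align}
This function decreases from $1$ to $1/2$, and the corresponding reflection coefficient is $E^2/4+O(E^4)$ at low energy.

The rigid-wall condition $u=v=0$ used in Ref.~\cite{Alexandrov} would give $\tau=0$. We find that it is correct only for the symmetric wave, which compresses both domains equally. The antisymmetric wave displaces the wall, and the balance of pressure gives $u+v=0$ and $\partial_x(u-v)=0$. The flux (\ref{closed}) is thus carried across by the motion of the wall.

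The transverse spin wave $(u_0,v_0)$ belongs to the $S_z=0$ channel, which does not couple to this motion. For its transmission coefficient $\tau_0$ at normal incidence, we prove in Appendix~\ref{AppE} that
\begin{align}
\lim_{\Lambda\to\infty}\tau_0=0\quad\text{for every fixed }E>0. \label{spin}
\end{align}
This complements the limit $E\to0$ at fixed $\Lambda$ obtained in Ref.~\cite{WKO}. We note that this channel also contains an unstable mode at zero field~\cite{Yu}. A sufficiently negative quadratic Zeeman shift removes that mode and leaves the $S_z=\pm1$ equations unchanged. The channel is absent in a binary condensate.

Our results have two limitations. We have not computed $M$, so that they make no quantitative claim about a moderate coupling such as $\Lambda=7$. In addition, they do not describe the crossover $1\ll E\lesssim\sqrt\Lambda$ between (\ref{closed}) and (\ref{main}). If zeros below the window are included, (\ref{count}) is therefore a lower bound.

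\section{Summary}

We analyzed tunneling through a strongly segregated domain wall in a Bose--Einstein condensate. We proved that the Bogoliubov mode is perfectly reflected at about $\sqrt{2\Lambda}$ energies, which alternate with the levels of the well formed by the wall, for any parallel momentum. At fixed energy and infinite repulsion, we obtained its transmission coefficient in closed form and showed that the transverse spin wave is completely reflected.

\appendix

\section{How to reduce the tunneling problem to two phase shifts}\label{AppA}

We start from the Bogoliubov equation for $(u_{\pm1},v_{\pm1})$ in Appendix A of Ref.~\cite{WKO}. Let $\psi=(u,v)\equiv(u_{+1},v_{+1})$ and $(\Pi\psi)(x)=\psi(-x)$. For solutions with $(u_{-1},v_{-1})=\sigma\Pi\psi$, where $\sigma=\pm$, it becomes
\begin{align}
[-\partial_x^2+q^2+W+U^2B+\sigma QB\Pi]\psi=E\Sigma\psi, \label{BdG}
\end{align}
with
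\begin{align*}
B=\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad\Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{align*}
For $x\to\infty$, the matrix $q^2+B-E\Sigma$ governs the solutions. Its eigenvalues are $-k^2$ and $\kappa^2$, with eigenvectors ${\bf e}_1=(\cos\chi,\sin\chi)$ and ${\bf e}_2=(-\sin\chi,\cos\chi)$, where $\tan2\chi=1/E$.

The pair $(\psi,\Pi\psi)$ obeys an ordinary differential system of order eight on $x>0$, whose coefficients converge exponentially. Five independent solutions are bounded, two of them oscillating and three decaying. There are four matching conditions at $x=0$. Hence, (\ref{BdG}) has a nonzero real bounded solution. It decays exponentially for $x\to-\infty$, and
\begin{align}
\psi_\sigma\simeq A_\sigma{\bf e}_1\sin(kx+\delta_\sigma)\quad(x\to\infty). \label{asy}
\end{align}
We will show that $A_\sigma\ne0$ in the cases considered.

Let $\Psi_\sigma=(\psi_\sigma,\sigma\Pi\psi_\sigma)/A_\sigma$. The combination $e^{i\delta_+}\Psi_+-e^{i\delta_-}\Psi_-$ has an incoming wave only on the left. Its transmission amplitude is $(e^{2i\delta_-}-e^{2i\delta_+})/2$, which gives (\ref{tau}).

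The following observation is used in Appendices~\ref{AppD} and \ref{AppE}. Suppose that, at fixed $E$, uniformly bounded functions solve the equation of the uniform condensate on $x\ge1$ with sources ${\bf b}$ satisfying $\int_x^\infty|{\bf b}|\le Ce^{-\nu x}$. Variation of constants shows that they approach standing waves at a uniform exponential rate. Therefore, local convergence of such functions implies uniform convergence on $x\ge1$ and convergence of $Ae^{i\delta}$.

\section{Proof of perfect reflection of Bogoliubov mode}\label{AppB}

In the window (\ref{window}), we have $|k^2-z|\le1$, $k^2\le\kappa^2\le2E$, and $\chi\le\kappa^{-2}\le\epsilon^2$. Moreover, $\epsilon=1/(k\ell)\le CM^{-1/2}$ can be made as small as required. All constants below are independent of $\Lambda$, $E$, and $q$. The symbol $\|\cdot\|$ denotes the norm of $L^2(-\infty,0)$.

We write (\ref{BdG}) as $(H_0+P_\sigma)\psi=0$, where $P_\sigma=P+\sigma QB\Pi$ and
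\begin{align*}
H_0&=-\partial_x^2+q^2-E\Sigma+\begin{cases}\Lambda V^2-1&(x<0)\\B&(x>0),\end{cases}\\
P&=\begin{cases}U^2(1+B)&(x<0)\\(U^2-1)(1+B)+\Lambda V^2&(x>0).\end{cases}
\end{align*}
Equations (\ref{b1})--(\ref{b3}) give
\begin{align}
|P|+Q\le C\big(\ell^{-2}e^{-\nu|y|}+1_{x>0}\,e^{-\nu x}\big). \label{Pbound}
\end{align}
We use the weight $m(x)=e^{\nu|y|/4}$ for $x<0$ and $m(x)=1$ for $x>0$. We also set $\eta=\nu/12$ and $\mu(x)=(1+y^2)e^{\eta|y|}$.

First, we estimate the solutions in the well. On $x<0$, the $u$ component of $H_0$ is $-\partial_x^2-p$, where $p=z+1-\Lambda V^2$ is increasing and
\begin{align}
|k^2-p|\le C\ell^{-2}(1+y^2). \label{pk}
\end{align}
Thus, $k^2/2\le p\le2k^2$ on an interval $[-x_1,0]$ with $x_1=\ell/(C\epsilon)$. Define $x_*<-x_1$ by $p(x_*)=-\eta^2/\ell^2$, or put $x_*=-\infty$ if there is no such point. Besides $\varphi$, we need the solution $\tilde\varphi$ with $\tilde\varphi(0)=\cos\theta$ and $\tilde\varphi'(0)=-k\sin\theta$.

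For $w=\varphi$ or $\tilde\varphi$, we have $(w'^2+pw^2)'=p'w^2\ge0$, so that $w'^2+pw^2\le Ck^2$. This gives $|w|\le C$ and $|w'|\le Ck$ on $[-x_1,0]$. It also gives $|w'|\le Ck+\eta|w|/\ell$ on $[x_*,0]$, and hence $|w|\le C(1+k|x|)e^{\eta|y|}$. Since $k|x|=|y|/\epsilon\le Cy^2$ for $x\le-x_1$, we obtain $|w|\le C\mu$ on $[x_*,0]$. Variation of constants with (\ref{pk}) now yields
\begin{align}
\varphi&=\sin(kx+\theta)+O(\epsilon m),\nonumber\\
\tilde\varphi&=\cos(kx+\theta)+O(\epsilon m) \label{phis}
\end{align}
on $[x_*,0]$. For $x<x_*$, we have $|\varphi(x)|\le|\varphi(x_*)|$ and $1\le\mu\le C\epsilon m$. The first formula therefore holds for all $x\le0$.

On $[-x_1,0]$, the quantity $\varphi'^2/p+\varphi^2$ has the derivative $-p'\varphi'^2/p^2\le0$, so that it is at least $1/C$. We integrate it over this interval and use $\int\varphi'^2=\int p\varphi^2+O(k)$. Since $x_1\gg1/k$, we find
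\begin{align}
\|\varphi\|^2\ge\ell/(C\epsilon). \label{norm}
\end{align}

Second, we construct a right inverse ${\cal G}$ of $H_0$. We choose a Green function $K(x,x')$ of $-\partial_x^2-p$ on $x<0$ as follows. For $x'\ge x_*$, let
\begin{align*}
K(x,x')=\frac{\tilde\varphi(x)\varphi(x')-\varphi(x)\tilde\varphi(x')}{k}\,1_{x>x'}.
\end{align*}
For $x'<x_*$, let $K$ be the decaying Green function on $(-\infty,x_*)$ with $K(x_*,x')=0$, continued to $x>x_*$ as a solution. The maximum principle bounds it by $(\ell/2\eta)e^{-\eta|x-x'|/\ell}$ for $x<x_*$, and gives $|\partial_xK(x_*,x')|\le1$. Its continuation is thus at most $|K(x,x_*)|$ in magnitude. Noting that $\ell\le C|x'|/(k\ell)$ for $x'<x_*$, we obtain in both cases
\begin{align}
\sup_{x<0}|K(x,x')|+\frac{\|K(\cdot,x')\|}{\sqrt\ell}\le\frac{Cm(x')}{k}. \label{K}
\end{align}
By (\ref{phis}), and by $\mu\le C\epsilon m$ beyond $x_*$, the values of $K$ and $\partial_xK/k$ at $x=0$ agree with those of the free kernel $-k^{-1}\sin k(x-x')$ up to $O(\epsilon m(x')/k)$.

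For a source ${\bf b}=(b_u,b_v)$, let $[{\bf b}]=k^{-1}\int m|{\bf b}|dx$. We define $\psi={\cal G}{\bf b}$ on $x<0$ by
\begin{align*}
u=\int_{-\infty}^0K(x,x')b_u(x')dx',\qquad v=v_{\rm D}+\alpha\zeta.
\end{align*}
Here, $v_{\rm D}$ is the decaying solution of the $v$ equation with $v_{\rm D}(0)=0$, and $\zeta$ is the decaying homogeneous solution with $\zeta(0)=1$. The potential $\Lambda V^2-1+q^2+E$ of this equation exceeds $\kappa^2/4$. Consequently, $0<\zeta\le e^{-\kappa|x|/2}$, $\zeta'(0)>0$, $|v_{\rm D}'(0)|\le\int|{\bf b}|$, and $|v_{\rm D}|\le\kappa^{-1}\int e^{-\kappa|x-x'|/2}|{\bf b}(x')|dx'$.

We continue $\psi$ to $x>0$ as a solution of $H_0\psi={\bf b}$. It is bounded precisely when
\begin{align*}
{\bf e}_2\cdot(\psi'+\kappa\psi)(0)=\int_0^\infty e^{-\kappa x}\,{\bf e}_2\cdot{\bf b}\,dx.
\end{align*}
The coefficient of $\alpha$ in this condition is $[\zeta'(0)+\kappa]\cos\chi$. It therefore fixes $\alpha$ and gives
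\begin{align*}
|v'(0)|+\kappa|v(0)|\le C\!\int\!|{\bf b}|+C\chi\big(|u'(0)|+\kappa|u(0)|\big).
\end{align*}
It follows that ${\bf e}_1\cdot\psi$ and ${\bf e}_1\cdot\psi'/k$ at $x=0$ differ from $u$ and $u'/k$ by $O(\chi[{\bf b}])$. For $x>0$, ${\bf e}_1\cdot\psi$ propagates with the free kernel. We conclude that
\begin{align}
\sup|{\cal G}{\bf b}|+\ell^{-1/2}\|{\cal G}{\bf b}\|\le C[{\bf b}], \label{G1}
\end{align}
and, for $x\to\infty$,
\begin{align}
{\cal G}{\bf b}\simeq-\frac{{\bf e}_1}{k}\int\sin k(x-x')\,b_u(x')dx'+O(\epsilon[{\bf b}]). \label{G2}
\end{align}

The same construction with ${\bf b}=0$ and $u=\varphi$ on $x<0$ gives the bounded solution $\psi_0$ of $H_0\psi_0=0$, which is unique up to a factor. It equals $(\sin(kx+\theta),0)$ up to $O(\epsilon m)$ for $x<0$ and up to $O(\epsilon^2)$ for $x>0$. In addition, $\|\psi_0-(\varphi,0)\|\le C\epsilon\sqrt\ell$.

Third, we determine the phase shifts. By (\ref{Pbound}), $|\psi|\le m$ implies $[P_\sigma\psi]\le C\epsilon$. Hence, the equation ${\bf r}=-{\cal G}P_\sigma(\psi_0+{\bf r})$ is a contraction in the supremum norm. It defines a solution $\psi_\sigma=\psi_0+{\bf r}_\sigma$ of (\ref{BdG}) with
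\begin{align}
\sup|{\bf r}_\sigma|+\ell^{-1/2}\|{\bf r}_\sigma\|\le C\epsilon. \label{r}
\end{align}
Every bounded solution $\psi$ is a multiple of $\psi_\sigma$, because $\psi+{\cal G}P_\sigma\psi$ must be a multiple of $\psi_0$.

Up to a term of order $\epsilon^2$, ${\bf r}_\sigma$ equals $-{\cal G}P\psi_0-\sigma{\cal G}QB\Pi\psi_0$. The first term is independent of $\sigma$. By (\ref{G2}), the asymptotic form of the second is $\sigma{\bf e}_1$ times
\begin{align*}
&\frac1k\int Q(x')\sin k(x-x')\sin(\theta-kx')dx'+O(\epsilon^2)\\
&\qquad=\gamma\cos(kx-\theta)+O(\epsilon^2).
\end{align*}
In the last step, the term oscillating as $e^{2ikx'}$ was integrated by parts and bounded by $Ck^{-2}\int|Q'|\le C\epsilon^2$. We thus obtain
\begin{align}
A_\sigma e^{i(\delta_\sigma-\theta)}=1+\beta+\sigma\gamma(\sin2\theta+i\cos2\theta)+O(\epsilon^2), \label{amp}
\end{align}
where $\beta=O(\epsilon)$ is independent of $\sigma$. This proves (\ref{main}), and also gives $A_+-A_-=2\gamma\sin2\theta+O(\epsilon^2)$.

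The five bounded solutions of Appendix~\ref{AppA} and their asymptotic forms can be chosen to depend smoothly on $E$. The matching conditions have constant rank, by the uniqueness just shown. Hence, $\hat\psi_\sigma=\psi_\sigma/A_\sigma$ and $\Delta=\delta_+-\delta_-$ are smooth in $E$. According to (\ref{main}), $\Delta$ has opposite signs at neighboring levels. It therefore vanishes between them, and it can vanish only where $\cos2\theta=O(\epsilon)$.

Finally, we show that this zero is unique. We denote $\partial_E$ at fixed $q$ by a dot. Differentiating (\ref{BdG}) and applying Green's formula, we obtain the time-delay identity~\cite{Wigner,Smith}
\begin{align*}
\int_{-X}^X\hat\psi_\sigma\cdot\Sigma\hat\psi_\sigma\,dx={}&k(\dot kX+\dot\delta_\sigma)\\
&-\tfrac12\dot k\sin(2kX+2\delta_\sigma)+o(1)
\end{align*}
for $X\to\infty$. At a zero of $\Delta$, it gives
\begin{align}
k\dot\Delta=\int\big(\hat\psi_+\cdot\Sigma\hat\psi_+-\hat\psi_-\cdot\Sigma\hat\psi_-\big)dx. \label{delay}
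\end{align}
By (\ref{norm}) and (\ref{r}), the region $x<0$ contributes $[A_+^{-2}-A_-^{-2}+O(\epsilon^{3/2})]\|\varphi\|^2$.

In the region $x>0$, the difference ${\bf d}=\hat\psi_+-\hat\psi_-$ is $O(\epsilon)$ and decays at infinity. It solves $H_0{\bf d}={\bf b}$ with
\begin{align*}
|{\bf b}|&=|P{\bf d}+QB\Pi(\hat\psi_++\hat\psi_-)|\\
&\le C\big(\ell^{-2}e^{-3\nu y/4}+\epsilon e^{-\nu x}\big).
\end{align*}
Integration from infinity gives $|{\bf e}_1\cdot{\bf d}(x)|\le k^{-1}\int_x^\infty|{\bf b}|$. For the damping component, $\int_0^\infty|{\bf e}_2\cdot{\bf d}|\le|{\bf d}(0)|/\kappa+\kappa^{-2}\int_0^\infty|{\bf b}|$. This region therefore contributes at most $C/k=C\epsilon\ell\le C\epsilon^2\|\varphi\|^2$ to (\ref{delay}). Altogether,
\begin{align}
k\dot\Delta=-4\gamma\|\varphi\|^2\big[\sin2\theta+O(\sqrt\epsilon)\big].
\end{align}
At a zero, $|\sin2\theta|$ is close to $1$, and the sign of $\sin2\theta$ is constant on any interval free of levels. All zeros in such an interval thus have nonzero slopes of the same sign, so that there is at most one. This completes the proof of (i) and (ii).

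\section{Number of energies of perfect reflection}\label{AppC}

By (ii), it suffices to count the levels of $H_{\rm w}$. Their number $N_{\rm w}(z)$ below $z\le\Lambda-1$ is, up to $O(1)$, twice the number of nodes on $x>0$ of a solution of $w''=-pw$. Here, $p=z+1-\Lambda U^2$ is decreasing and satisfies $p\le C\Lambda e^{-\nu x}$.

Let $p(X)=1$. On $[0,X]$, the angle defined by $\tan\vartheta=\sqrt p\,w/w'$ obeys $\vartheta'=\sqrt p+(p'/4p)\sin2\vartheta$. The last term contributes $O(\ln\Lambda)$ to $\vartheta(X)$. Beyond $X$, the nodes are at least $\pi$ apart. Beyond $x=C\ln\Lambda$, there is at most one node, since $p\le1/(4x^2)$ there. Hence,
\begin{align}
N_{\rm w}(z)=\frac2\pi\int_0^\infty(z+1-\Lambda U^2)_+^{1/2}dx+O(\ln\Lambda), \label{Nw}
\end{align}
where the subscript $+$ denotes the positive part. At $z=M\sqrt\Lambda$, the integral is $O(1)$ by (\ref{b1}). Therefore, $N(z)=N_{\rm w}(z)+O(\ln\Lambda)$.

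Define $X_1=O(\ln\Lambda)$ by $1-U(X_1)^2=1/\Lambda$. The region $x>X_1$ contributes $O(\ln\Lambda)$ to (\ref{Nw}). The first integral of the Gross--Pitaevskii equations is
\begin{align*}
U'^2=\tfrac12(1-U^2)^2+V^2\big(\Lambda U^2-1+\tfrac12V^2\big)-V'^2.
\end{align*}
For $x\ge1$, the terms containing $V$ are smaller than any power of $1/\Lambda$ by (\ref{b2}). Thus, $({\rm artanh}\,U)'=1/\sqrt2+O(1/\Lambda)$ on $[1,X_1]$. Together with (\ref{outer}), this gives
\begin{align}
U=T\big(x+\ell y_0+O(\ell^2)\big)\quad(\ell\ln\Lambda\le x\le X_1). \label{shift}
\end{align}
For $0\le x\le\ell\ln\Lambda$, (\ref{inner}) gives $U=T(x+O(\ell))$. Replacing $U$ by $T$ therefore changes (\ref{Nw}) by $O(\ell\sqrt\Lambda)$. The remaining integral equals $(\pi/\sqrt2)(\sqrt\Lambda-\sqrt{\Lambda-1-z})$, which proves (\ref{countz}).

For $z=\Lambda-1$, the integrand is $\sqrt\Lambda\sqrt{1-U^2}$. On $[0,\ell\ln\Lambda]$, both $\sqrt{1-U^2}$ and ${\rm sech}[(x+\ell y_0)/\sqrt2]$ equal $1+O(\ell^2\ln^2\Lambda)$. By (\ref{shift}), the integral is then $\sqrt\Lambda\,[\pi/\sqrt2-\ell y_0+O(\ell^2)]+O(\ln\Lambda)$. This proves (\ref{count}).

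\section{Proof of the closed form of the transmission coefficient}\label{AppD}

We set $q=0$, fix $E>0$, and allow the constants to depend on $E$. In terms of $f=u-v$ and $g=u+v$, (\ref{BdG}) reads $L_\sigma f=Eg$ and $Lg=Ef$, where
\begin{align*}
L=-\partial_x^2+W,\qquad L_\sigma=L+2U^2+2\sigma Q\Pi.
\end{align*}
We take any nonzero real bounded solution and normalize it by $\sup_{x\ge1}|\psi|+\|\psi\|_{L^2(-\infty,1)}=1$.

On compact subsets of $x>0$, $\psi$ and $\psi''$ are bounded in $L^2$. Any sequence $\Lambda\to\infty$ therefore has a subsequence along which $\psi$ and $\psi'$ converge locally uniformly on $x>0$. The limit solves
\begin{align}
(-\partial_x^2+3T^2-1)f&=Eg,\nonumber\\
(-\partial_x^2+T^2-1)g&=Ef. \label{limit}
\end{align}
By the observation in Appendix~\ref{AppA}, the convergence is uniform on $x\ge1$, and $Ae^{i\delta}$ converges. We must show that the limit is nonzero and find its boundary conditions.

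Let $\varrho$ be a smooth cutoff equal to $1$ for $x\le1$ and to $0$ for $x\ge2$. Put $\tilde f=\varrho f$ and $\tilde g=\varrho g$. Integration by parts gives
\begin{align*}
\langle\tilde g,L\tilde g\rangle&=\int\big(E\varrho^2fg+\varrho'^2g^2\big),\\
\langle\tilde f,L_\sigma\tilde f\rangle&=\int\big[E\varrho^2fg+\varrho'^2f^2+2\sigma Q\varrho(\Pi\varrho-\varrho)f\Pi f\big].
\end{align*}
Both are bounded, because the last term is supported in $|x|\ge1$, where $Q$ is negligible. Since $W\ge-1$ everywhere and $W\ge\ell^{-2}/C$ for $x<0$, the function $\tilde g$ is bounded in $H^1$, and $\|\tilde g\|=O(\ell)$. The limit thus satisfies $g(0)=0$.

Differentiating (\ref{GP}) gives $L_-U'=0$. As in the stability analysis of Ref.~\cite{Alama}, we factor out this zero mode. With $h=\tilde f/U'$,
\begin{align}
\langle\tilde f,L_\sigma\tilde f\rangle\ge\int\big[U'^2h'^2+QU'(\Pi U')(h+\sigma\Pi h)^2\big]. \label{form}
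\end{align}
This is an identity for compactly supported functions, and the inequality follows by approximation. By (\ref{b1}) and $h(2)=0$, $h$ is bounded in $H^1(-\ell,2)$. In particular, $\tilde f$ is bounded on $[0,2]$, and the limit of $T'(0)h(0)$ is the boundary value $f(0)$ of the limiting solution.

To control the region $x<0$, we use
\begin{align*}
\Big|2\int Q\tilde f\,\Pi\tilde f\Big|\le\int_{x<0}\Big[\frac{W\tilde f^2}2+\frac{8Q^2}{W}(\Pi\tilde f)^2\Big].
\end{align*}
The last term contributes $O(1/\ell)$. The bound on $\langle\tilde f,L_\sigma\tilde f\rangle$ then gives $\int_{x<0}W\tilde f^2\le C/\ell$, that is, $\|\tilde f\|^2\le C\ell$. No part of the normalization is lost in the limit, which is therefore nonzero.

For $\sigma=+$, we restrict (\ref{form}) to $|x|\le\ell$. In this region, $QU'\Pi U'\ge\ell^{-2}/C$ and $h+\Pi h=2h(0)+O(\sqrt\ell)$. Hence, $h(0)=O(\sqrt\ell)$, and the limit satisfies $f(0)=0$.

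For $\sigma=-$, we apply Green's formula to $f$ and $U'$ on $(-\infty,a)$, with $a>0$ fixed. The nonlocal terms cancel on $[-a,a]$ and are negligible outside it. In the limit,
\begin{align*}
(T''f-T'f')(a)=E\int_0^aT'g\,dx.
\end{align*}
Letting $a\to0$, we obtain $f'(0)=0$.

Equation (\ref{limit}) is the Bogoliubov equation of the dark soliton. Its solutions are known~\cite{Kovrizhin} and have also been applied to a rigid wall~\cite{Henkel}. For any complex $j$ with $j^2(j^2+2)=E^2$, they are
\begin{align*}
f_j&=e^{ijx}\big(j^2+1-T^2+i\sqrt2\,jT\big),\\
g_j&=e^{ijx}(E/j)\big(j+i\sqrt2\,T\big).
\end{align*}
At $x=0$, we have $g_j=E$, $f_j=j^2+1$, and $f_j'=iE^2/j$. A bounded solution is a combination of $j=-k$, $k$, and $i\kappa$, with coefficients $a_1$, $a_2$, and $a_3$. Using $\kappa^2=k^2+2$, we write the boundary conditions as $a_1+a_2+a_3=0$ together with
\begin{align*}
a_1+a_2-a_3&=0\quad(\sigma=+),\\
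i(a_2-a_1)/k+a_3/\kappa&=0\quad(\sigma=-).
\end{align*}
Every nonzero solution has $a_1\ne0$, with $a_2/a_1=-1$ for $\sigma=+$ and $a_2/a_1=(\kappa-ik)/(\kappa+ik)$ for $\sigma=-$.

These ratios do not depend on the subsequence. Hence, $A_\sigma\ne0$ for large $\Lambda$, and
\begin{align}
e^{2i(\delta_+-\delta_-)}\to-\frac{\kappa+ik}{\kappa-ik}.
\end{align}
Substitution into (\ref{tau}) gives (\ref{closed}).

\section{Proof of perfect reflection of transverse spin wave at finite energy}\label{AppE}

The combinations $f_0=u_0-v_0$ and $g_0=u_0+v_0$ obey~\cite{WKO}
\begin{align*}
(h_0-\tilde Q)f_0=Eg_0,\qquad(h_0+\tilde Q)g_0=Ef_0,
\end{align*}
where $h_0=-\partial_x^2+U^2+V^2-1$ and $\tilde Q=(\Lambda-1)UV$. The coefficients are even in $x$. As in Appendix~\ref{AppA}, there are even and odd bounded solutions, and $\tau_0=\sin^2(\delta_{\rm e}-\delta_{\rm o})$. We fix $E>0$ and normalize each solution in the supremum norm.

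Each of $w=f_0,g_0$ then satisfies $w''=\pm\tilde Qw+O(1)$. Let $w_0$ be the solution of $w_0''=\pm\tilde Qw_0$ with the same parity, normalized by $w_0(0)=\ell$ or $w_0'(0)=1$. Since $\int_0^\infty x\tilde Q\,dx\le C$, Gronwall's inequality gives $w=\alpha w_0+O(x^2)$ on $[0,1]$ for some $\alpha$. By (\ref{inner}) and (\ref{b3}), $w_0$ converges uniformly on $[0,1]$ to $sx$. Here, $s$ is the slope at $y=\infty$ of the corresponding solution of
\begin{align*}
\omega''=\pm Y(y)Y(-y)\,\omega.
\end{align*}

We claim that $s\ne0$ in all four cases. For the upper sign, both solutions are convex and increasing on $y>0$. For the lower sign, the odd solution $\omega_{\rm o}$ is proportional to $Y(y)-Y(-y)$. It is positive for $y>0$ and has a nonzero slope at infinity. If the even solution $\omega_{\rm e}$ had $s=0$, the ratio $\omega_{\rm e}/\omega_{\rm o}$ would decrease monotonically to zero, by the constancy of the Wronskian. Then $\omega_{\rm e}$ would be positive and strictly concave with $\omega_{\rm e}'(0)=0$, which is impossible.

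It follows that $\alpha$ is bounded. Along subsequences, $(u_0,v_0)$ thus converges uniformly on $[0,1]$, and by Appendix~\ref{AppA} on all of $x\ge0$. The limit is nonzero, vanishes at $x=0$, and solves
\begin{align*}
(-\partial_x^2+T^2-1)(u_0,v_0)=(Eu_0,-Ev_0).
\end{align*}
The bounded solution for $v_0$ is proportional to $e^{-\sqrt Ex}(\sqrt E+T/\sqrt2)$. It does not vanish at $x=0$ unless $v_0=0$. The remaining function $u_0$ is fixed up to a factor by $u_0(0)=0$, and is the same for both parities. Therefore, $\delta_{\rm e}-\delta_{\rm o}\to0$ modulo $\pi$, which proves (\ref{spin}).

\end{document}
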